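# The classification of derived-discrete dg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all derived-discrete, connective, locally finite dg algebras over an algebraically closed field, with no restriction on the differential. A connected such algebra is either derived Morita equivalent to a Dynkin quiver, or its basic form is formal and is a graded gentle one-cycle algebra violating the graded clock condition. Previous classifications, due to Vossieck and to Fushimi–Xing, assume that the differential is zero. Our proof does not use Vossieck's theorem.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $A$ is a dg $k$-algebra that is *connective* ($H^{>0}A=0$) and *locally finite* ($\dim H^iA<\infty$ for all $i$). We write $\operatorname{per}A$ for the perfect derived category and $\operatorname{pvd}A$ for the category of dg modules with finite-dimensional total cohomology.

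The algebra $A$ is *derived-discrete* if, for every $d$, there are only finitely many isomorphism classes of dg modules whose cohomology has dimension at most $d$ and lies in degrees $[-d,d]$. This notion is due to Vossieck [V]. Broomhead, Pauksztello and Ploog [BPP] extended it to triangulated categories.

**Previous results.** Vossieck [V] classified the derived-discrete finite-dimensional algebras, and Bobiński, Geiß and Skowroński [BGS] found their derived normal forms. Kalck and Yang [KY] described the derived categories of graded gentle one-cycle algebras. Fushimi [F] classified the derived-discrete graded path algebras of acyclic quivers. The strongest previous classification known to us is that of Fushimi and Xing [FX], which covers all $A$ with zero differential.

Dg algebras are the natural setting for the problem, since every Hom-finite Krull–Schmidt algebraic triangulated category with a silting object has the form $\operatorname{per}A$. The problem cannot be reduced to $H^*A$. For example, the path algebra of $1\to2\to3\to4\to5$ modulo the path from $1$ to $4$ is derived equivalent to $D_5$. Suitable shifts of its simple modules form a silting object, whose dg endomorphism algebra $A$ is derived-discrete. But $H^*A$ is the radical square zero algebra of a square with a tail, which is not derived-discrete by [FX].

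**Results.** A *graded cycle* is a graded quiver whose underlying graph is a cycle, possibly a loop. Its *winding number* is the sum of the degrees of the clockwise arrows minus the corresponding sum for the other arrows. Let $\mathcal T(A)$ be the thick subcategory of $D(A)$ generated by $\operatorname{per}A$ and $\operatorname{pvd}A$. Morita equivalence always means derived Morita equivalence.

**Theorem A.** *For connected $A$, the following are equivalent.*

1. *$A$ is derived-discrete.*
2. *For every $d$, only finitely many indecomposable objects of $\operatorname{pvd}A$ have their cohomology in degrees $[-d,d]$.*
3. *$\mathcal T(A)\simeq\operatorname{per}kQ$ as dg categories, where $Q$ is a Dynkin quiver or a graded cycle with nonzero winding number.*

*In this case $A$ is Morita equivalent to $kQ$, unless $Q$ is an oriented cycle of positive total degree. For such $Q$, it is Morita equivalent to the radical square zero Koszul dual of $kQ$.*

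We say accordingly that $A$ has *Dynkin type* or *cycle type*. The next theorem describes the algebras themselves. For gentle algebras and the graded clock condition we follow [FX, §§1–2]; in particular, gentle algebras may be infinite-dimensional.

**Theorem B.** *A basic connected $A$ is derived-discrete if and only if it is quasi-isomorphic to one of the following:*

- *the dg endomorphism algebra of a silting object of $D^b(k\Delta)$, with $\Delta$ Dynkin;*
- *a graded gentle one-cycle algebra, with zero differential, that does not satisfy the graded clock condition.*

Thus, outside Dynkin type, discreteness forces formality. The implication (1)⇒(2) of Theorem A is a derived form of the second Brauer–Thrall theorem for dg algebras.

A triangulated category is *cone finite* if the morphisms between any two given objects have only finitely many cones up to isomorphism [BPP].

**Corollary C.** *The connected, cone finite, Hom-finite Krull–Schmidt algebraic triangulated categories with a silting object are exactly the categories $\operatorname{per}A$ with $A$ as in Theorem B. Outside Dynkin type, $\dim\operatorname{Hom}(X,Y)\le2$ for all indecomposable $X,Y$.*

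**Method.** Objects placed far enough apart in degree have morphisms in only one direction. Discreteness then gives finitely many orbits on their morphism space, whatever the higher products of $A$ are. Applying Tits's dimension count to several distant copies of one object settles the local case (§4). We then find an exceptional object (§5) and induct by one-point extensions (§§6–7).

## 2. Preliminaries

### 2.1. Connective dg algebras

For the standard facts below see [AMY, YY]. Write $\operatorname{Hom}^*(X,Y)=\bigoplus_i\operatorname{Hom}(X,Y[i])$. An object $X$ is *exceptional* if $\operatorname{End}^*X=k$. Two objects are *orthogonal* if there are no nonzero morphisms of degree zero between them in either direction.

We may assume that $A$ is basic. Let $P_v$ be its indecomposable summands and $S_v$ the corresponding simple modules. The *graph* of $A$ joins distinct vertices $u,v$ if $\operatorname{Hom}^*(P_u,P_v)$ or $\operatorname{Hom}^*(P_v,P_u)$ is nonzero. We call $A$ *connected* if this graph is connected.

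Let $\mathcal D(A)$ consist of the dg modules whose cohomology is bounded above and finite-dimensional in each degree. Each $X\in\mathcal D(A)$ has a minimal resolution, in which $P_v[i]$ occurs $\dim\operatorname{Hom}(X,S_v[i])$ times. Hence $X$ is perfect if and only if all $\operatorname{Hom}^*(X,S_v)$ are finite-dimensional.

For $X,Y\in\mathcal D(A)$, the space $\operatorname{Hom}(X,Y[i])$ is finite-dimensional if $X$ is perfect or $Y$ is bounded. It vanishes for $i\gg0$ in the first case and for $i\ll0$ in the second. Morita equivalences preserve all these subcategories, as well as discreteness, connectedness and the number of vertices.

Given a set $I$ of vertices, put $B=\operatorname{REnd}(\bigoplus_{v\in I}P_v)$. The restriction functor $j^*:D(A)\to D(B)$ has a fully faithful, right t-exact left adjoint $j_!$, which sends $\mathcal D(B)$ into $\mathcal D(A)$. We identify $\ker j^*$ with $D(C)$, where $C$ is the dg quotient. Every $X$ lies in a triangle
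$$j_!j^*X\longrightarrow X\longrightarrow X\otimes^{L}_AC\longrightarrow. \tag{2.1}$$
Both $B$ and $C$ are connective and locally finite.

If $A$ is derived-discrete, so are $B$ and $C$. This is clear for $C$. For $B$, as in [FX, §2.3], a module $X$ with cohomology in degrees $[-d,d]$ is recovered from $\tau_{\ge-d}j_!X$, whose cohomology is bounded in terms of $d$ and $\dim H^*X$.

### 2.2. Graded quivers

A graded path algebra $kQ$ is graded hereditary. So a dg module is determined by its cohomology, and there is a natural exact sequence
$$0\to\operatorname{Ext}^1_{\rm gr}(H^*X,H^*Y(-1))\to\operatorname{Hom}(X,Y)\to\operatorname{Hom}_{\rm gr}(H^*X,H^*Y)\to0. \tag{2.2}$$
Graded modules are representations of the covering quiver with vertex set $Q_0\times\mathbb Z$.

Let $Q$ be a graded cycle with winding number $w\ne0$. Its covering quiver is a union of $|w|$ infinite lines. The shift permutes these cyclically, and $[w]$ translates each line by one period. The indecomposables of $\operatorname{per}kQ$ are the finite interval modules and, if $Q$ is oriented, the half-infinite projective intervals.

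Draw one line horizontally, with $p\ge1$ right-pointing arrows per period. Let $\mathcal U$ be the category of its finite-dimensional representations on which all left-pointing arrows are invertible. It is closed under extensions. Contracting the left-pointing arrows identifies $\mathcal U$ with the finite-dimensional representations of $\cdots\to0\to1\to\cdots$, and one period becomes translation by $p$. The intervals $[a,b]$ of $\mathcal U$ satisfy
$$\begin{aligned}
\operatorname{Hom}_{\rm gr}([a,b],[c,d])\ne0&\iff c\le a\le d\le b,\\
\operatorname{Ext}^1_{\rm gr}([a,b],[c,d])\ne0&\iff a<c\le b+1\le d.
\end{aligned}\tag{2.3}$$
Call two intervals of $\mathcal U$ *deeply nested* if one contains the other with a margin greater than $p$ at both ends. By (2.2) and (2.3), deeply nested intervals are orthogonal in $\operatorname{per}kQ$.

## 3. Finitely many orbits

In §§3–6, $A$ is derived-discrete.

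Call a pair $(Z,Y)$ in $\mathcal D(A)$ *separated* if $\operatorname{End}Z$ and $\operatorname{End}Y$ are finite-dimensional and
$$\operatorname{Hom}(Y,\tau_{\ge-n}Z)=0=\operatorname{Hom}(Y,(\tau_{\ge-n}Z)[1])\qquad(n\gg0).$$
This property passes to objects of $\operatorname{add}Z$ and $\operatorname{add}Y$. We use two kinds of separated pairs:

- $Z,Y$ both lie in $\operatorname{per}A$ or both lie in $\operatorname{pvd}A$, and $\operatorname{Hom}(Y,Z)=\operatorname{Hom}(Y,Z[1])=0$;
- $Z\in\mathcal D(C)$ and $Y\in j_!\mathcal D(B)$, and both have finite-dimensional endomorphism algebras.

**Lemma 3.1.** *If $(Z,Y)$ is separated, then $\operatorname{Hom}(Z,Y)$ is finite-dimensional and has finitely many orbits under $\operatorname{Aut}Z\times\operatorname{Aut}Y$.*

*Proof.* Suppose first that $Z$ and $Y$ are bounded. The cones of maps $Z\to Y$ fall into finitely many isomorphism classes. Since $\operatorname{Hom}(Y,Z[1])=\operatorname{Hom}(Y,Z)=0$, an isomorphism of cones extends uniquely to an isomorphism of triangles. So maps with isomorphic cones lie in one orbit.

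In general, put $Z_n=\tau_{\ge-n}Z$ and $Y_n=\tau_{\ge-n}Y$. For $i=0,1$, the space $\operatorname{Hom}(Y_n,Z_n[i])$ embeds in $\operatorname{Hom}(Y,Z_n[i])$. Hence the bounded case applies to $(Z_n,Y_n)$ for $n\gg0$.

We have $\operatorname{Hom}(Z,Y)=\varprojlim\operatorname{Hom}(Z_n,Y_n)$, and likewise for the endomorphism algebras. These are inverse systems of finite-dimensional spaces. So for fixed $m$ and $n\gg m$, their terms at level $n$ have the same images at level $m$ as their limits.

Units lift along surjections of finite-dimensional algebras. Therefore $\operatorname{Aut}Z\times\operatorname{Aut}Y$ has finitely many orbits on the image of $\operatorname{Hom}(Z,Y)$ at each level $m$. These images have dimension at most $\dim\operatorname{End}Z+\dim\operatorname{End}Y$. It follows that $\operatorname{Hom}(Z,Y)$ is isomorphic to its image for large $m$. ∎

Let $(Z,Y)$ be separated, where $Z=\bigoplus Z_a$ and $Y=\bigoplus Y_b$ are each sums of pairwise non-isomorphic indecomposables. Let $K=\bigoplus K_{ab}$ be a subquotient of the bimodule $\operatorname{Hom}(Z,Y)$. Let $\lambda_{aa'}$ be the dimension of $\operatorname{Hom}(Z_a,Z_{a'})$ modulo the maps that annihilate $K$. Define $\mu_{bb'}$ similarly for $Y$.

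**Lemma 3.2.**

(a) *For all positive integers $z_a,y_b$,*
$$\sum z_ay_b\dim K_{ab}<\sum z_az_{a'}\lambda_{aa'}+\sum y_by_{b'}\mu_{bb'}.$$

(b) *If $K$ is semisimple, the bipartite graph with $\dim K_{ab}$ edges between $Z_a$ and $Y_b$ is a union of Dynkin diagrams. In particular it has no double edge, no cycle and no vertex of valency at least four.*

(c) *Each $\operatorname{Hom}(Z_a,Y_b)$ is a uniserial bimodule.*

*Proof.* Apply Lemma 3.1 to $\bigoplus Z_a^{z_a}$ and $\bigoplus Y_b^{y_b}$. There are finitely many orbits on the subquotient $\bigoplus K_{ab}^{z_ay_b}$. The action factors through a group whose dimension is the right side of (a), and the diagonal scalars act trivially. This proves (a).

In (b), the orbits are the isomorphism classes of representations of the bipartite quiver, so Gabriel's theorem applies. In particular, $\operatorname{Hom}(Z_a,Y_b)$ has no two-dimensional semisimple subquotient, which gives (c). ∎

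Let $\Pi(Z,Y)$ be the set of nonzero sub-bimodules of the individual spaces $\operatorname{Hom}(Z_a,Y_b)$. Put $u\le u'$ if $u$ lies in the sub-bimodule of $\operatorname{Hom}(Z,Y)$ generated by $u'$. By (c), this is a finite poset, and its down-closed subsets correspond to the sub-bimodules of $\operatorname{Hom}(Z,Y)$. A convex subset therefore defines a subquotient, with one composition factor for each of its elements.

**Lemma 3.3.** *Let $X,Y$ both lie in $\operatorname{per}A$ or both lie in $\operatorname{pvd}A$. If $X$ is exceptional, then $\operatorname{Hom}^*(X,Y)$ and $\operatorname{Hom}^*(Y,X)$ are finite-dimensional.*

*Proof.* We may take $Y$ indecomposable. Apart from finitely many $i$, the pair $(X[i],Y)$ is separated whenever $\operatorname{Hom}(X[i],Y)\ne0$. Distinct shifts of $X$ are orthogonal, so four such values of $i$ would contradict Lemma 3.2(b). The other assertion is symmetric. ∎

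## 4. Local algebras

**Theorem 4.1.** *Suppose $A$ has one vertex, with simple module $S$, and $A\not\simeq k$. Then $\mathcal T(A)=\operatorname{thick}G$ for an object $G$ with $\operatorname{REnd}G\simeq k[t]$, and one of the following holds:*

- *$\deg t<0$, $G=A$, and the cone of $t$ is a shift of $S$;*
- *$\deg t>0$, $G=S$, the cone of $t$ is a shift of $A$, and $A$ is quasi-isomorphic to a graded algebra of dual numbers.*

### 4.1. Setup

At least one of $\operatorname{End}^*S$ and $H^*A$ is infinite-dimensional. Otherwise, let $r,s$ be maximal with $\operatorname{Hom}(S,S[r])\ne0$ and $H^{-s}A\ne0$. The minimal resolution of $S$ ends in a term $A^b[r]$ with $b>0$. Then $H^{-r-s}S$ is the kernel on $(H^{-s}A)^b$ of a matrix over $\operatorname{rad}H^0A$. This kernel contains the socle, so $r+s=0$ and $A\simeq k$.

Choose $G\in\{S,A\}$ with $\operatorname{End}^*G$ infinite-dimensional. Put $\varepsilon=1$ if $G=S$ and $\varepsilon=-1$ if $G=A$. Write
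$$\langle n\rangle=[\varepsilon n],\qquad R_n=\operatorname{Hom}(G,G\langle n\rangle),\qquad\Omega=\{n:R_n\ne0\}\subseteq\mathbb N.$$
For $Z,Y\in\operatorname{thick}G$, the pair $(Z,Y\langle j\rangle)$ is separated for $j\gg0$.

We have $\dim\operatorname{Hom}(S,S[1])\le1$, since otherwise there are infinitely many modules of length two. Hence $R_0=k[x]/(x^m)$ for some $m\ge1$.

Every $R_n$ is a uniserial $R_0$-bimodule. This follows from the previous paragraph if $n=0$ or $n=\varepsilon=1$, and from Lemma 3.2(c) otherwise. In particular, $xR_n$ and $R_nx$ are comparable, and the larger one is the radical of $R_n$. So $R_n$ is cyclic on one side, and $\dim R_n\le m$.

**Lemma 4.2.** *Let $Z\in\operatorname{thick}G$ be indecomposable. Suppose $E=\operatorname{Hom}(Z,G\langle j\rangle)$ and $E'=\operatorname{Hom}(Z,G\langle j+n\rangle)$ are uniserial bimodules of equal dimension. Then $\dim R_nu\le\dim u$ for every sub-bimodule $u\subseteq E$. If $Z=G$, then also $\dim uR_n\le\dim u$.*

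*Proof.* If $xR_n\subseteq R_nx$, then $R_n=\gamma R_0$ for some $\gamma$, so $R_nu=\gamma u$. Otherwise $R_nx\subseteq xR_n$, and hence $R_n\operatorname{rad}^rE\subseteq\operatorname{rad}^rE'$ for all $r$. Now $u=\operatorname{rad}^rE$ for some $r$, and $\operatorname{rad}^rE'$ has the same dimension. The last assertion is symmetric. ∎

The next lemma is the key to the local case. Its dimension count is that of Kleiner's critical poset $(1,2,5)$ [Kl]. The long chain is supplied by distant shifts of $G$.

**Lemma 4.3.** *Fix pairwise non-isomorphic indecomposables $Z_1,Z_2,Z_3\in\operatorname{thick}G$, with sum $Z$. For all $j\gg0$, and any elements $u_a\in\Pi(Z,G\langle j\rangle)$ belonging to $Z_a$ $(a=1,2,3)$, the following hold.*

(a) *Two of $u_1,u_2,u_3$ are comparable.*

(b) *If the $Z_a$ are shifts of $G$, then $u_1$ is comparable with $u_2$ or with $u_3$.*

*Proof.* Suppose one of the assertions fails for infinitely many $j$. The dimensions of $\operatorname{Hom}(Z,G\langle j\rangle)$ are bounded. Label each element $u$ belonging to $Z_a$ by $(a,\dim u)$. We can then choose six large values of $j$ with the same labelled poset and the same offending triple.

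If the triple is an antichain, it is convex. Otherwise we are in case (b), say with $u_2<u_3$. Every element between $u_2$ and $u_3$ is incomparable with $u_1$, so it belongs to $Z_2$ or $Z_3$. We may therefore replace $u_2,u_3$ by a covering pair, one belonging to $Z_2$ and the other to $Z_3$. Again the triple is convex.

Let $Y$ be the sum of the six objects $G\langle j\rangle$. By Lemma 4.2, maps between its summands preserve the sub-bimodules defined by any down-closed set of labels. So the triple defines a subquotient $K$ of $\operatorname{Hom}(Z,Y)$ with all eighteen components one-dimensional.

The radicals of $\operatorname{End}Z_a$ and $\operatorname{End}G$ annihilate $K$, so each $R_n$ acts through its top. Thus $\mu_{jj'}\le1$ for $j\le j'$, and $\mu_{jj'}=0$ for $j>j'$. Also $\lambda_{aa}=1$ and $\lambda_{23}+\lambda_{32}\le1$, while the other $\lambda_{aa'}$ vanish. Taking $z=(3,2,2)$ and all $y_j=1$ in Lemma 3.2(a) gives
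$$42<(9+4+4+4)+21=42,$$
a contradiction. ∎

For a nonzero nonunit $\alpha\in R_n$, form the triangle
$$G'\xrightarrow{\iota}Z_\alpha\xrightarrow{\pi}G\xrightarrow{\alpha}G\langle n\rangle.$$
Every endomorphism $f$ of $Z_\alpha$ satisfies $\pi f\iota=0$. Indeed, $\operatorname{Hom}(G',G)=R_{\varepsilon-n}$ vanishes unless $n=\varepsilon=1$, and in that case $Z_\alpha$ is a uniserial module with socle $G'$.

So $f$ extends to an endomorphism $(c',f,c)$ of the triangle. Since $c'\alpha=\alpha c$, the elements $c,c'\in R_0$ have the same residue in $k$. Hence $f$ or $1-f$ is invertible, and $Z_\alpha$ is indecomposable.

### 4.2. Proof of Theorem 4.1

**Step 1: $\Omega$ has bounded gaps.** Suppose not. Choose $2\le n_1<n_2<n_3$ in $\Omega$ with $n_b-n_a\notin\Omega$ for $a\ne b$. Choose nonzero $\alpha_a\in R_{n_a}$ and put $Z_a=Z_{\alpha_a}$, with projection $\pi_a$. If $j\in\Omega$ follows a sufficiently long gap, the long exact sequences give
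$$\operatorname{Hom}(Z_a,G\langle j\rangle)=R_j\pi_a\cong R_j,\qquad\operatorname{Hom}(Z_a,G)=R_0\pi_a.$$

Let $f:Z_a\to Z_b$ with $a\ne b$, and write $\pi_bf=c\pi_a$. Then $\alpha_bc\pi_a=0$, so $\alpha_bc\in R_{n_b-n_a}\alpha_a=0$. Thus $c$ is not a unit, and
$$\operatorname{Hom}(Z_b,G\langle j\rangle)f\subseteq R_jx\pi_a.$$
It follows that the $Z_a$ are pairwise non-isomorphic and that the three elements $R_j\pi_a$ are pairwise incomparable. This contradicts Lemma 4.3(a).

**Step 2: $\Omega$ agrees with $p\mathbb N$ up to a finite set, for some $p>0$.** Call $L\subseteq\mathbb Z$ a *limit set* if it is a pointwise limit of $\Omega-j$ along a sequence $j\to\infty$. By Step 1, limit sets are unbounded in both directions and have bounded gaps. We claim:

> (∗) If $L$ is a limit set and $n\in L$, then $n'-n\in\Omega$ for all but at most one $n'\in L$ with $n'>n$.

Given two exceptions $n',n''$, the object $G\langle-n\rangle$ is orthogonal to $G\langle-n'\rangle$ and to $G\langle-n''\rangle$. All three map nontrivially to $G\langle j\rangle$ for infinitely many $j$. This contradicts Lemma 4.3(b) and proves (∗).

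Call a finite set $F$ *recurrent* if $F+j\subseteq\Omega$ for infinitely many $j$. Equivalently, $F$ lies in a limit set $L$. By (∗), $n'-F\subseteq\Omega$ for all large $n'\in L$. So translates of $-F$ occur in $\Omega$ with bounded gaps. Applying this to $-F$ shows the same for $F$. Hence every limit set contains translates of $F$ arbitrarily far to the right.

If $F'$ is also recurrent, applying (∗) to a limit set containing $F'$ shows that the difference set $F-F'$ is recurrent. Therefore $\{d:\{0,d\}\text{ is recurrent}\}$ is a subgroup $p\mathbb Z$. By Step 1, $p>0$, and all large elements of $\Omega$ are congruent modulo $p$.

All finite subsets of $p\mathbb Z$ are recurrent, so some limit set contains $p\mathbb Z$. By (∗), $\Omega$ contains almost all of $p\mathbb N$. This completes Step 2.

**Step 3: $\dim R_j=1$ for infinitely many $j$.** Otherwise, by Step 2 and the pigeonhole principle, there are $0<d<d'$ such that
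$$\dim R_j=\dim R_{j+d}=\dim R_{j+d'}\ge2$$
for infinitely many $j$. Take $Z_1=G$, $Z_2=G\langle-d\rangle$ and $Z_3=G\langle-d'\rangle$. By Lemma 4.2 and the vanishing of $R_{<0}$, the socle of $R_j$ is incomparable with both $R_{j+d}$ and $R_{j+d'}$. This contradicts Lemma 4.3(b).

**Step 4: a nonzero nonunit $\alpha\in R_n$ annihilates both $R_j$ and $R_{j-n}$ on both sides for only finitely many $j\in\Omega$.** Take such a $j$ and a nonzero $\rho\in R_j$. Put $Z=Z_\alpha$. Endomorphisms of $Z$ respect its triangle, so
$$\{f:f\iota=0\}\qquad\text{and}\qquad\{f:\pi f=0\}$$
are sub-bimodules of $\operatorname{Hom}(Z,Z\langle j\rangle)$.

Since $\alpha\rho=0$, the map $\rho$ lifts to $\tilde\rho:G\to Z\langle j\rangle$. The map $\tilde\rho\pi$ lies in the first sub-bimodule. It does not lie in the second, because $\rho\notin R_{j-n}\alpha=0$.

Since $\rho\alpha=0$, the shifted map $\rho:G'\to G'\langle j\rangle$ extends to $\hat\rho:Z\to G'\langle j\rangle$. The map $\iota\hat\rho$ lies in the second sub-bimodule. It does not lie in the first, because $\rho\notin\alpha R_{j-n}=0$.

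So $\operatorname{Hom}(Z,Z\langle j\rangle)$ is not uniserial. For large $j$ this contradicts Lemma 3.2(c).

**Step 5: $R=k[t]$.** The element $x$ annihilates every one-dimensional $R_j$. So $x=0$ by Steps 3 and 4, and all $R_n$ have dimension at most one. Steps 2 and 4 give $\Omega\subseteq p\mathbb N$. Moreover $R_p\ne0$. Otherwise $G\oplus G\langle-p\rangle$ and $G\langle j\rangle\oplus G\langle j+p\rangle$, for large $j\in\Omega$, would give a cycle in Lemma 3.2(b). Write $R_p=kt$.

By Lemma 4.3(b), for fixed distinct positive multiples $d,d'$ of $p$,
$$R_jR_d=R_jR_{d'}=0\quad\text{holds for only finitely many }j\in\Omega. \tag{4.1}$$

Suppose $t$ is nilpotent. Then $R_jt=0$ for infinitely many $j\in\Omega$. If $tR_d\ne0$ for some $d>0$, then $R_{p+d}=tR_d$, and these $j$ contradict (4.1). So $tR_{>0}=0$.

If $R_jt\ne0$, it follows that $R_{j+p}R_{>0}=0$. By (4.1) this happens for only finitely many $j$. Thus $t$ annihilates $R_j$ on both sides for all large $j$, contradicting Step 4. Hence $t$ is not nilpotent, and $R=k[t]$.

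Since $k[t]$ is free, $\operatorname{REnd}G\simeq k[t]$. If $G=A$, the cone of $t$ is a shift of $S$. If $G=S$, the cone $F$ of $t$ has $\dim\operatorname{Hom}^*(F,S)=1$, so it is a shift of $A$. Then $A$ is the Koszul dual of $k[t]$, a graded algebra of dual numbers. ∎

## 5. Two vertices

**Lemma 5.1.** *Let $U,V\in\mathcal D(A)$ satisfy $\operatorname{End}^*U=k[s]$ and $\operatorname{End}^*V=k[t]$, with $s,t$ of nonzero degrees. Suppose $(Z,Y)$ is separated for all $Z\in\operatorname{thick}V$ and $Y\in\operatorname{thick}U$. Then $s$ and $t$ act bijectively on $N=\operatorname{Hom}^*(V,U)$.*

*Proof.* By Lemma 3.2(b), $\dim N^i\le1$ for all $i$. So the $k[s]$-module $N$ is a sum of intervals. Let $U_r\in\operatorname{thick}U\simeq\operatorname{per}k[s]$ correspond to $k[s]/(s^r)$, and define $V_r$ similarly. The space $\operatorname{Hom}^*(V,U_r)$ is an extension formed from $N/s^rN$ and from $\ker(s^r|_N)$ with its degrees raised by $r\deg s-1$.

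Distant shifts of $U_1$ are orthogonal. By the valency bound in Lemma 3.2(b), $\operatorname{Hom}^*(V,U_1)$ is finite-dimensional. So all but finitely many intervals of $N$ are infinite in both directions.

A half-infinite interval in $N$ would give an integer $d$ such that
$$\operatorname{Hom}(V[d],U_{2r+1}[r\deg s])\ne0\qquad\text{for all }r\ge0.$$
For $r=0,2,4,6$, the targets are deeply nested intervals. This again contradicts the valency bound.

Thus the $s$-torsion submodule $N_0$ is finite-dimensional, and $s$ acts bijectively on $N/N_0$. The dual argument gives the same for $t$. Each of the two torsion submodules is graded, finite-dimensional and stable under both variables, so they coincide.

Suppose $N_0\ne0$. Take $r,r'\ge2\dim N_0$, and put
$$Z=V_r,\qquad Y=U_{r'},\qquad\ell=r\deg t-1,\qquad\ell'=r'\deg s-1.$$
Then $\operatorname{Hom}^*(Z,U)$ consists of two copies of $N_0$ whose degrees differ by $\ell$, and it is killed by $s^{r'}$. Hence $\operatorname{Hom}^*(Z,Y)$ has dimension $c=4\dim N_0$. After shifting $Y$, it is nonzero in degrees $0,\ell,\ell',\ell+\ell'$.

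By (2.2), $\operatorname{End}^*Y$ is spanned by elements $\sigma^i$ and $\sigma^i\theta$, where $\deg\sigma=\deg s$ and $\deg\theta=-\ell'$. Those with $i\ge c$ annihilate $\operatorname{Hom}^*(Z,Y)$. Choose $r,r'$ so that $|\ell|$, $|\ell'|$ and $|\ell\pm\ell'|$ all exceed $c\max(|\deg s|,|\deg t|)$. Then elements of $\operatorname{End}^*Y$ of degree $\pm\ell$ act as zero, and elements of degree zero act as scalars. The same holds for $\operatorname{End}^*Z$, with $\ell'$ in place of $\ell$.

Consequently $\operatorname{Hom}(Z\oplus Z[-\ell'],Y\oplus Y[\ell])$ is a semisimple bimodule whose graph contains a cycle. This contradicts Lemma 3.2(b). ∎

**Proposition 5.2.** *If $A$ is connected with two vertices, then one of $P_1,P_2,S_1,S_2$ is exceptional.*

*Proof.* Suppose not, and take $I=\{1\}$ in §2.1. Both $B$ and $C$ are local and different from $k$. Theorem 4.1 gives generators $U$ of $j_!\mathcal T(B)$ and $V$ of $\mathcal T(C)$ to which Lemma 5.1 applies. Writing $S_B$ for the simple $B$-module, we obtain
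$$\operatorname{Hom}^*(C,\operatorname{cone}s)=0=\operatorname{Hom}^*(\operatorname{cone}t,j_!S_B).$$

For $X\in\mathcal D(B)$ we have $j_!X\cong\operatorname{holim}j_!\tau_{\ge-n}X$. So $\operatorname{Hom}^*(Z,j_!S_B)=0$ implies $\operatorname{Hom}^*(Z,j_!\mathcal D(B))=0$ for any $Z$. We also have the triangle
$$j_!j^*P_2\longrightarrow P_2\longrightarrow C\longrightarrow. \tag{5.1}$$

If $\deg s<0$, the cone of $s$ is a shift of $j_!S_B$. If $\deg t>0$, the cone of $t$ is a shift of $C$. In either case $\operatorname{Hom}^*(C,j_!\mathcal D(B))=0$. Then (5.1) splits, $P_2\cong C$, and $A$ is disconnected.

Therefore $\deg s>0>\deg t$. So $B$ is a graded algebra of dual numbers, $C\simeq k[t]$, and
$$\operatorname{Hom}^*(C,P_1)=0=\operatorname{Hom}^*(S_2,j_!\mathcal D(B)). \tag{5.2}$$
Exchanging the vertices gives $\dim\operatorname{End}^*P_2=2$ and $\operatorname{Hom}^*(S_1,P_2)=0$.

By (5.1) and (5.2), $\operatorname{Hom}^*(P_2,P_1)\cong\operatorname{Hom}^*_B(j^*P_2,B)$. Since $B$ is self-injective, this is a shift of the dual of $\operatorname{Hom}^*(P_1,P_2)$. Both $\operatorname{Hom}^*(P_2,P_1)$ and $\operatorname{Hom}^*(P_1,P_2)$ are bounded above, so both are bounded. Hence $P_2$ has bounded cohomology.

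The socle of its lowest cohomology gives a nonzero element of $\operatorname{Hom}^*(S_v,P_2)$ of degree at most zero. Necessarily $v=2$. But (5.1) and (5.2) give
$$\operatorname{Hom}^*(S_2,P_2)\cong\operatorname{Hom}^*_{k[t]}(k,k[t]),$$
which is concentrated in degree $1-\deg t>0$. This is a contradiction. ∎

## 6. Adding an exceptional vertex

Suppose $S=S_v$ is exceptional, and let $I$ consist of the other vertices. Then $C\simeq k$. By Lemma 3.3, $S$ is perfect, and $\operatorname{Hom}^*(S,A)$ is finite-dimensional.

For $X$ in $\operatorname{per}A$ or $\operatorname{pvd}A$, the space $\operatorname{Hom}^*(X,S)$ is finite-dimensional. So the third term of (2.1) is a finite sum of shifts of $S$. It follows that $j^*$ preserves perfect objects and that $j_!$ sends $\operatorname{pvd}B$ into $\operatorname{pvd}A$. Thus $\operatorname{per}A$ is generated by $j_!\operatorname{per}B$ and $S$, and $\mathcal T(A)$ is generated by $j_!\mathcal T(B)$ and $S$.

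Write $(-)^\vee$ for the $k$-dual, and put $M=j^*(\operatorname{RHom}(S,A)^\vee)\in\operatorname{pvd}B$. Nakayama duality gives
$$\operatorname{Hom}(S[i],j_!Y)\cong\operatorname{Hom}(Y,M[i])^\vee. \tag{6.1}$$
If $A$ is connected, $M$ has a nonzero component in every block of $B$.

Distinct shifts of $S$ are orthogonal, so Lemma 3.2(b) takes the following form.

> **Test.** Let $Y\in\mathcal T(B)$ be basic, with finite-dimensional endomorphism algebra. For finitely many integers $i$, choose a semisimple subquotient of the $\operatorname{End}Y$-module $\operatorname{Hom}(Y,M[i])$. For each of its simple summands, join $i$ to the corresponding indecomposable summand of $Y$. The resulting graph is a union of Dynkin diagrams.

For a graded cycle $Q$, a *mouth module* is an interval lying between an arrow of a covering line and the next arrow pointing in the same direction. These are the simple objects of the categories $\mathcal U$ of §2.2.

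**Lemma 6.1.** *Counted with multiplicity, $M$ has at most one indecomposable summand lying in the blocks of $B$ of cycle type. Such a summand is a mouth module.*

*Proof.* Let $M'\in\operatorname{per}kQ$ be such a summand.

Suppose first that $M'$ is half-infinite, or that its two bounding arrows point in opposite directions. For $J\in\mathcal U$ on the same line, the Euler form is
$$\chi(J,M')=\sum_{u\in\operatorname{supp}M'}\dim J_u-\sum_{u\to u',\ u'\in\operatorname{supp}M'}\dim J_u.$$
In the second sum, we may replace the tail of each arrow by its left endpoint. The expression then telescopes to $\pm\dim J_{u_0}$, for a fixed vertex $u_0$ and a fixed sign. So, for a fixed $i\in\{0,1\}$, we have $\operatorname{Hom}(J,M'[i])\ne0$ whenever $J_{u_0}\ne0$. Four deeply nested intervals containing $u_0$ violate the Test.

We may therefore write $M'=[1,h]$ in a category $\mathcal U$. Let $q$ be a large multiple of $p$. Then $M''=[q+1,q+h]$ is a distant shift of $M'$.

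Suppose $h\ge2$, and put $Y=[2,q]\oplus[1,q+1]$. By (2.3), $\operatorname{End}_{\rm gr}Y=k\times k$, and both summands have a nonzero homomorphism to $M'$ and a nonzero extension by $M''$. By (2.2), $\operatorname{Hom}_{\rm gr}(Y,M')$ and $\operatorname{Ext}^1_{\rm gr}(Y,M'')$ are semisimple subquotients of $\operatorname{Hom}(Y,M')$ and $\operatorname{Hom}(Y,M''[1])$ respectively. They give a cycle in the Test. Hence $h=1$.

For $J=[1,q]$, (2.3) now shows that $\operatorname{Hom}^*(J,M')$ is nonzero in two different degrees.

Finally, suppose $M_1\oplus M_2$ is a summand of $M$, with both $M_a$ mouth modules. Choose $J_a$ as above, and let $\delta_a>0$ be the difference of the two degrees. Put $F=\{0,\delta_1,\delta_2,\delta_1+\delta_2\}$ if $\delta_1\ne\delta_2$, and $F=\{0,\delta_1\}$ otherwise.

There is a basic sum $Y$ of at most $|F|$ shifts of $J_1,J_2$ such that $\operatorname{Hom}(Y,M_a[i])\ne0$ for both values of $a$ and all $i\in F$. Choose a simple subquotient of each of these modules. The Test gives a graph with $2|F|$ edges and at most $2|F|$ vertices. Such a graph is not a forest, a contradiction. ∎

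**Lemma 6.2.** *Suppose $A$ and $B$ are connected.*

(a) *If $B$ has cycle type, so does $A$.*

(b) *If $B$ has Dynkin type and $M$ is indecomposable, then $A$ has Dynkin type.*

*Proof.* Let $G$ generate $\mathcal T(B)$, with $\operatorname{REnd}G\simeq kQ$. The generator $j_!G\oplus S$ of $\mathcal T(A)$ has a triangular dg endomorphism algebra. It is formed from $kQ$, $k$ and the left dg module $\operatorname{RHom}(S,j_!G)$. Since $kQ$ is hereditary, this module is determined by its cohomology, which is $\operatorname{Hom}^*(G,M)^\vee$ by (6.1).

(a) By Lemma 6.1, $M$ is the mouth module beginning at the head of some arrow $a:u\to u'$. Up to shift, its dual is the cokernel of $a:G_u\to G_{u'}$. This cokernel is spanned by the paths ending at $u'$ whose last arrow is not $a$.

Subdivide $a$ as $u\to v\to u'$, keeping its total degree, to obtain a graded cycle $Q'$. In $\operatorname{per}kQ'$, the projectives at the old vertices have endomorphism algebra $kQ$. Together with the exceptional simple module at $v$, they generate. The two-term projective resolution of that simple module gives the same cokernel as gluing module, up to shift. Hence $\mathcal T(A)\simeq\operatorname{per}kQ'$.

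(b) Every indecomposable of $D^b(kQ)$ is an Auslander–Reiten translate $\tau^rE$ of an indecomposable injective $E$. So we may choose $G$ such that $M$ is injective. The triangular algebra is then the path algebra of a tree, obtained by attaching one vertex to $Q$. By discreteness and Gabriel's theorem, this tree is Dynkin. ∎

## 7. Proof of Theorem A

Call $A$ *directed* if its vertices can be ordered so that $\operatorname{Hom}^*(P_u,P_v)=0$ for $u>v$. No condition is imposed on $\operatorname{End}^*P_v$.

**Proposition 7.1.** *Every derived-discrete $A$ is Morita equivalent to a directed one.*

*Proof.* We use two facts. First, if presilting objects $G,G'$ together generate $\operatorname{per}A$ and $\operatorname{Hom}^*(G,G')=0$, then $G\oplus G'[i]$ is silting for $i\ll0$. Second, by silting reduction [IY, §3], a presilting object $P$ is a summand of a silting object whenever $\operatorname{per}A/\operatorname{thick}P$ has a silting object.

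We induct on the number of vertices. There is nothing to prove if the graph of $A$ has no edge. Otherwise choose adjacent vertices $u,v$ and apply Proposition 5.2 to $\operatorname{REnd}(P_u\oplus P_v)$. This algebra has an exceptional projective or an exceptional simple module. In both cases $\operatorname{thick}(P_u\oplus P_v)$ has a silting object with an exceptional summand. In the second case this uses the beginning of §6 and the first fact.

By the second fact, that object extends to a silting object of $\operatorname{per}A$. So we may assume that $P_1$ is exceptional. Take $I=\{1\}$. By Lemma 3.3, $j_!j^*A\in\operatorname{thick}P_1$. Hence $C$ is perfect over $A$, and $P_1$ and $\operatorname{per}C$ generate $\operatorname{per}A$.

By induction, $\operatorname{per}C$ has a silting object $G'$ with directed endomorphism algebra. For $i\ll0$, the object $P_1\oplus G'[i]$ is silting and has directed endomorphism algebra. ∎

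Suppose $A$ is directed, and let $I$ be the complement of a vertex $v$. The minimal resolution of $j^*P_v$ involves only vertices smaller than $v$. So $\operatorname{Hom}^*(P_v,j_!j^*P_v)=0$, and $H^*C\cong\operatorname{End}^*P_v$. Thus $P_v$ is exceptional if and only if $S_v$ is. In that case we call the vertex $v$ exceptional.

**Proof of (1)⇒(3).** We induct on the number $n$ of vertices. Theorem 4.1 covers $n=1$. Let $n\ge2$, and assume by Proposition 7.1 that $A$ is directed.

*At most one vertex is non-exceptional.* Otherwise choose two such vertices at minimal distance, and restrict $A$ to the vertices of a shortest path between them. By Proposition 5.2, the path is not a single edge. Its interior vertices are exceptional by minimality.

Delete one interior vertex. The resulting algebra $B$ has two blocks, each containing a non-exceptional projective. By Theorem 4.1, each block has infinitely many indecomposables up to shift. By induction both have cycle type. Since $M$ has a component in each block, this contradicts Lemma 6.1.

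A spanning tree of the graph of $A$ has at least two leaves, so it has an exceptional leaf $v$. Deleting $v$ gives a connected algebra $B$, which by induction has Dynkin or cycle type. Lemma 6.2 finishes the proof unless $B$ has Dynkin type $\Delta$ and $M$ has a summand $M_1\oplus M_2$ with both $M_a$ indecomposable.

In that case, the Euler forms $\chi(-,M_1)$ and $\chi(-,M_2)$ are nonzero linear forms on the root lattice. Choose a shortest path in $\Delta$ from a simple root on which the first is nonzero to a simple root on which the second is nonzero. The sum of the simple roots on this path is a root on which both forms are nonzero. So there is an indecomposable $Z\in\operatorname{per}B$ with
$$\dim\operatorname{Hom}^*(S_v,j_!Z)\ge2.$$
Choose a tilting object $G$ having $Z$ as a summand, with $\operatorname{End}G=k\Delta$. Replace $A$ by $\operatorname{REnd}(j_!G\oplus S_v[i])$ with $i\ll0$. This algebra is directed, all its vertices are exceptional, and two of them span a graded Kronecker quiver with at least two arrows.

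Apply the Test to this Kronecker quiver. Two arrows of equal degree give a double edge. Three arrows of distinct degrees $d_1,d_2,d_3$ give a hexagon, using the shifts $d_a$ on one side and $d_a+d_b$ ($a<b$) on the other. So there are exactly two arrows, of different degrees, and the Kronecker quiver has cycle type. This settles $n=2$.

If $n\ge3$, choose a spanning tree containing the Kronecker edge, and delete a leaf outside that edge. The remaining algebra is connected and has infinitely many indecomposables up to shift. It has cycle type by induction, so Lemma 6.2(a) applies. ∎

**The Morita class.** Assume (3). The perfect objects of $\mathcal T(A)$ are exactly those $X$ such that, for every $Y\in\mathcal T(A)$, we have $\operatorname{Hom}(X,Y[i])=0$ for $i\gg0$.

Unless $Q$ is an oriented cycle of positive total degree, every object of $\operatorname{per}kQ$ has this property, and $G=kQ$ generates $\operatorname{per}A$. In the remaining case the property singles out the finite-dimensional modules. These are generated by the sum $G$ of the simple modules, and $\operatorname{REnd}G$ is the radical square zero Koszul dual of $kQ$.

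**Proof of (3)⇒(2)⇒(1).** Take $G$ as above. If an indecomposable $X$ has its cohomology over $A$ in degrees $[-d,d]$, then $\operatorname{Hom}^*(G,X)$ lies in a range of degrees depending only on $d$.

If $G=kQ$, this confines $X$ to a finite part of the covering quiver, which is a union of Dynkin quivers. If $G$ is the sum of the simple modules, (2.3) and its analogue for projective intervals confine the finite endpoints of $X$ to a finite set. This proves (2), and (2) clearly implies (1). ∎

## 8. Formality

**Proof of Theorem B.** The Dynkin case follows from Theorem A. By [FX, Theorem 1.3], a locally finite, non-positively graded gentle one-cycle algebra is derived-discrete if and only if it violates the graded clock condition. So it remains to show that a basic $A$ of cycle type is formal and that $H^*A$ is a gentle one-cycle algebra.

Let $\mathcal E$ be the bounded derived category of finitely presented representations of a covering line of $Q$. Totalization $F:\mathcal E\to\operatorname{per}kQ$ reaches every indecomposable and satisfies
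$$\operatorname{RHom}(FX,FY)\simeq\bigoplus_{j\in\mathbb Z}\operatorname{RHom}(X,\phi^jY).$$
Here $\phi$ is translation by one period, composed with the compensating shift by $\pm w$; see [KY, §5].

Lift each $P_v$ to an indecomposable $X_v\in\mathcal E$. This gives a model of $A$ with an additional grading by $j$. The objects $\phi^jX_v$ are pairwise non-isomorphic and have no morphisms of positive degree between them.

We use the standard polygon model of type $A$ derived categories (see, for example, [OPS]). Place on a circle the right-pointing arrows of the line in increasing order, followed by the left-pointing arrows in decreasing order. If $Q$ is oriented, add a point $\infty$. An interval is then the chord joining its two ends. Any finitely many intervals lie in a full subcategory of the form $D^b(kA_N)$. Hence they are exceptional, and the following rules hold.

- Disjoint chords have no morphisms between them in any degree.
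- Crossing chords have nonzero morphisms in both directions, with degrees adding up to $1$.
- Chords with exactly one common endpoint have a one-dimensional $\operatorname{Hom}^*$ in one direction and zero in the other. This linearly orders the chords through a point, and composites at the same point are nonzero.
- The morphisms at the corners of a convex $r$-gon form a cycle of total degree $r-2$.

Since there are no morphisms of positive degree, the chords of the objects $\phi^jX_v$ are distinct, do not cross, and bound no polygon. So they form a forest.

Their graded endomorphism category therefore has the following presentation. Its quiver $\widetilde\Theta$ has one vertex for each chord and one arrow for each pair of consecutive chords at an endpoint. Its relations are the composites of two arrows belonging to different endpoints. This presentation is gentle, and $\widetilde\Theta$ is a forest. Thus $H^*A$ is gentle, with quiver $\Theta=\widetilde\Theta/\phi$.

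Choose a strictly unital minimal $A_\infty$-model of $A$ that respects the vertices and the additional grading. Apply $m_r$ to a composable sequence of nontrivial paths, and lift the sequence to $\widetilde\Theta$. The result lies in the morphism space between the ends of the concatenated path. Since $\widetilde\Theta$ is a forest, this space is zero or is spanned by that path. But $m_r$ has degree $2-r$, so it vanishes for $r>2$. Hence $A$ is formal.

Finally, $\Theta$ is connected and has a $\mathbb Z$-cover that is a forest. Its fundamental group therefore embeds in $\mathbb Z$, so it has at most one cycle. If it were a tree, shifting the projectives would make $A$ Morita equivalent to an ungraded gentle tree algebra. Such an algebra is derived equivalent to a quiver of type $A$ [AH], which is impossible in cycle type. So $\Theta$ has exactly one cycle. ∎

**Proof of Corollary C.** By Keller's Morita theorem [Ke], a Hom-finite Krull–Schmidt algebraic triangulated category with a silting object is $\operatorname{per}A$ for some connective, locally finite $A$. By Yao and Yang [YY, §4], $\operatorname{per}A$ is cone finite if and only if $A$ is derived-discrete. Now apply Theorem B. In cycle type, both outer terms of (2.2) have dimension at most one when $X$ and $Y$ are intervals, which gives the bound. ∎
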